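\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{The Exact Price of Anarchy of Patient Queues\\ with Restricted Server Access}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the patient queuing game of Gaitonde and Tardos, servers favor old packets, and each queue fixes a distribution over servers so as to minimize its long-run aging rate. When every queue can reach every server, they proved that $\frac{e}{e-1}$ times the capacity needed by a central scheduler makes every Nash equilibrium stable. For arbitrary bipartite access graphs, Fu, Hu and Lin obtained a factor of $2$ and asked whether it can be improved.

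We determine the optimal factor for every number of queue types. If the queues have at most $d$ distinct sets of accessible servers, or more generally if the access matrix has triangular rank at most $d$, then the price of anarchy is exactly an explicit constant $\theta_d$. Here $\theta_1=\frac{e}{e-1}$, $\theta_2\approx1.693$, $\theta_3\approx1.785$, and $\theta_d=2-\frac{\ln 2}{d}+O(d^{-2})$. Thus the factor $2$ can be improved on every graph, but no smaller constant works for all graphs. The upper bound is a duality argument that prices each queue by the best unused capacity within its reach. We also show that, with more than $\theta_d$ times the necessary capacity, queues making selfish improvements in any order reach a stable profile after finitely many moves.
\end{abstract}

\section{Introduction}

The price of anarchy \cite{KP99} measures what a system loses when its users act selfishly. In a queuing system, where unserved packets return to compete again, a natural measure of this loss is the extra capacity needed to keep the queues stable. Gaitonde and Tardos showed that a factor of $2$ suffices for no-regret learners \cite{GT20}. They then showed that the factor is exactly $\frac{e}{e-1}$ for \emph{patient} queues, which optimize their long-run performance \cite{GT21,GT23}.

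The latter theorem assumes that any server can process any packet. Fu, Hu and Lin \cite{FHL22} let a bipartite graph specify the servers that each queue may use. They observed that the deformation argument of \cite{GT21} does not readily extend to this setting, proved a bound of $2$ by other means, and left open whether it can be lowered. In this paper we remove the complete-access hypothesis from the theorem of Gaitonde and Tardos and find the sharp constants that replace $\frac{e}{e-1}$.

\subsection{Overview of Results and Techniques}

The \emph{slack} of a system is the largest factor by which its arrival rates can be multiplied while a central scheduler can still match them. With restricted access, slack $\frac{e}{e-1}$ is not enough, even for two types of queues.

\begin{example}\label{ex:intro}
There are $40$ queues of type A and $40$ of type B. All of them can use one fast server of rate $1$ and $40$ public servers of rate $0.04$. Only type A can use $40$ private servers of rate $0.04$. Suppose each A-queue occupies its own slow public server, while the B-queues share the fast one. They are then served at rates $0.04$ and $0.025$. Let the arrival rates be $1\%$ higher than this, so that all queues age at the same linear rate. No queue can raise the total throughput by moving alone, and this makes the profile an equilibrium (Lemma~\ref{lem:suff}).

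A scheduler could instead give the slow public servers to type B, and let each A-queue spend $1/40$ of its time at the fast server and the rest at a private one. The service rates become $0.064$ for type A and $0.04$ for type B. So the slack is at least $1.6/1.01>\frac{e}{e-1}$.
\end{example}

For $d\ge2$, let $t_d$ be the unique root in $(0,1)$ of
\[
(2-t)(1-t)^{d-1}=(2-t-e^{-t})^d,
\]
and let $t_1=1$. Define
\[
\theta_d=\frac{2-t_d}{2-t_d-e^{-t_d}}.
\]

\begin{thm}[Main, Corollary~\ref{cor:main}, informal]
If a system has at most $d$ types of queues and slack at least $\theta_d$, then every Nash equilibrium is stable. For each $d$, this is false for any smaller constant.
\end{thm}

The case $d=1$ is the main theorem of \cite{GT21}. The constants $\theta_d$ increase strictly to $2$, which answers the question of \cite{FHL22}. For slack $\gamma<\theta_d$, we show that the worst equilibrium aging rate is $1-\gamma/\theta_d$. The proof has three parts.

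\begin{enumerate}
\item \textbf{Outside Options.} The outside option of a queue is the largest capacity left unused at a server it can reach. At equilibrium, the fastest-aging queues can be ordered so that each succeeds, at every server it uses, with probability at least its outside option.

\item \textbf{Prices.} There are at most $d$ distinct outside options. To each we attach a price for service and a price for time, and we compare the equilibrium with the scheduler one server at a time. For $d=1$ this needs only one integral, which gives a short new proof of the bound $\frac{e}{e-1}$. For larger $d$, the main work is to construct prices however the outside options are spaced.

\item \textbf{Matching Instances.} We chain $d$ classes of queues at widely separated scales, as in Example~\ref{ex:intro}. Within the classes we also use the collisions of the balls-in-bins example of \cite{GT21}.
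\end{enumerate}

Finally, the queues need not start at an equilibrium. This strengthens the guarantee of \cite{GT21} under complete access as well.

\begin{thm}[Theorem~\ref{thm:dyn}, informal]
Suppose the slack exceeds $\theta_d$. If queues take turns, in any order, making moves that raise their own service by at least a small threshold, then the process ends at a stable profile.
\end{thm}

Section~\ref{sec:prelim} gives the model and Section~\ref{sec:structure} the structure of equilibria. Section~\ref{sec:poa} proves the main theorem, with the construction of the prices deferred to Appendix~\ref{sec:app}. Section~\ref{sec:dyn} treats the dynamics.

\subsection{Related Work}

The closest works are \cite{GT21} and \cite{FHL22}. From \cite{GT21} we take the formula for the long-run aging rates (Theorem~\ref{thm:GT}), which is our only probabilistic input. Our Lemma~\ref{lem:option} is a variant of their level decomposition of tight sets. Fu, Hu and Lin characterized central feasibility on general graphs and used its dual form to prove their bound of $2$. Sentenac, Boursier and Perchet \cite{SBP21} showed that cooperating learners need only slack above $1$, whereas low policy regret does not ensure stability below slack $2$. Palma Foster and Tardos \cite{PT26} give tight bounds for no-regret learners in a different model, in which servers have buffers.

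Duality is an established way to bound the price of anarchy; see for instance \cite{KM15}. The ordering in Proposition~\ref{prop:order} is Edmonds' greedy rule for polymatroids \cite{Edm70}. Section~\ref{sec:dyn} combines Fujishige's description of lexicographically optimal bases \cite{Fuj80} with a lexicographic potential of the kind used in load-balancing games \cite{EKM07}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} We write $x^+=\max\{x,0\}$, and $\lambda(S)=\sum_{i\in S}\lambda_i$ for a vector $\lambda$ and a set $S$.

\subsection{Queuing Model}

There are $n$ queues and $m$ servers, and queue $i$ may use a nonempty set $N(i)\subseteq[m]$ of servers. In each step, queue $i$ receives a packet with probability $\lambda_i\in(0,1)$. Every nonempty queue sends its oldest packet to one accessible server. Server $j$ selects the oldest packet it receives and clears it with probability $\mu_j\in[0,1]$. All uncleared packets return to their queues. Let $T^i_t$ be the age of the oldest packet of queue $i$ at time $t$. The system is \textbf{stable} if $T^i_t/t\to0$ almost surely for all $i$.

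A \emph{fractional matching} is a nonnegative matrix $(x_{ij})$, supported on pairs with $j\in N(i)$, whose row and column sums are at most $1$.

\begin{defn}
The \textbf{slack} of a system is the largest $\gamma$ for which some fractional matching satisfies $\sum_jx_{ij}\mu_j\ge\gamma\lambda_i$ for all $i$.
\end{defn}

A central scheduler can keep all moments of the queue lengths bounded if and only if $\gamma>1$ \cite{FHL22}. Under complete access, with rates sorted decreasingly and $\mu_j=0$ for $j>m$, the slack is the quantity $\min_k(\sum_{j\le k}\mu_j)/(\sum_{i\le k}\lambda_i)$ used in \cite{GT21}.

\begin{defn}
The \textbf{depth} of a system is the largest $d$ for which there are queues $i_1,\dots,i_d$ and servers $j_1,\dots,j_d$ with $j_k\in N(i_k)$ for all $k$, and $j_k\notin N(i_l)$ for all $l>k$.
\end{defn}

This is the triangular rank of the $0/1$ access matrix. It is at most the rank of that matrix, and hence at most the number of distinct sets $N(i)$. Complete access has depth $1$.

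\subsection{Patient Queuing Systems}

Each queue $i$ chooses a distribution $p_i$ on $N(i)$ and samples from it independently in every step. Its cost is $c_i(\mathbf p)=\lim_{t\to\infty}T^i_t/t$. A profile $\mathbf p$ is a \textbf{Nash equilibrium} if no queue can lower its cost by changing its own distribution. The \textbf{price of anarchy} of a class of systems is the supremum of the slacks of those systems in the class that have an unstable Nash equilibrium.

For a set $S$ of queues, put
\[
R_j(S)=\mu_j\prod_{i\in S}(1-p_{ij}),\qquad \alpha(S)=\sum_j\big(\mu_j-R_j(S)\big).
\]
So $\alpha(S)$ is the throughput of $S$ when it has priority, and $R_j(S)$ is the capacity it leaves at server $j$. For $i\in S$,
\begin{equation}\label{eq:marg}
\alpha(S)=\alpha(S\setminus\{i\})+\sum_jp_{ij}R_j(S\setminus\{i\}).
\end{equation}
Since $R_j$ is nonincreasing, $\alpha$ is submodular.

Start from $U_0=\emptyset$. While $U_{k-1}\ne[n]$, let
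\[
f_k=\min_{\emptyset\ne S\subseteq[n]\setminus U_{k-1}}\frac{\alpha(U_{k-1}\cup S)-\alpha(U_{k-1})}{\lambda(S)},
\]
let $S_k$ be the largest minimizer, and set $U_k=U_{k-1}\cup S_k$. The \textbf{service ratio} of $i\in S_k$ is $\rho_i(\mathbf p)=f_k$. It lies in $[0,1/\lambda_i]$.

\begin{thm}[Lemmas 3.2, 3.3 and Theorems 3.1, 4.1 of \cite{GT21}]\label{thm:GT}
For every profile, $S_k$ is the union of all minimizers at step $k$, and $f_1<f_2<\cdots$. Each $\rho_i$ is continuous in $\mathbf p$, and $c_i(\mathbf p)=(1-\rho_i(\mathbf p))^+$ almost surely.\footnote{In \cite{GT21} the recursion stops once $f_k\ge1$. The claims about later steps follow by multiplying all $\mu_j$ by a small constant, which multiplies all $f_k$ by that constant.}
\end{thm}

This theorem concerns arbitrary profiles, so it applies under restricted access. We write $f=f_1$ and call $S$ \textbf{tight} if $\alpha(S)=f\lambda(S)$, allowing $S=\emptyset$. The tight sets are the minimizers of the submodular function $\alpha-f\lambda$, so they are closed under union and intersection. The largest is $S_1$.

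\subsection{The Constants $\theta_d$}

For $t\in[0,1]$ define
\[
a(t)=\frac1{2-t-e^{-t}},\qquad r(t)=(1-t)\,a(t),\qquad \theta(t)=(2-t)\,a(t).
\]
As $t$ goes from $0$ to $1$, the function $a$ increases from $1$. Also $\theta/(\theta-1)=(2-t)e^t$ increases from $2$ to $e$, so $\theta$ decreases from $2$ to $\frac e{e-1}$. Hence $r=\theta-a$ decreases from $1$ to $0$. For $d\ge2$, the equation defining $t_d$ is
\begin{equation}\label{eq:cycle}
\theta\,r^{d-1}=1.
\end{equation}
It therefore has a unique root, $t_d$ is strictly decreasing in $d$, and $\theta_d=\theta(t_d)$ is strictly increasing. At $t=0.47$ we have $\theta r<1$ and $\theta>1.69$, so
\begin{equation}\label{eq:range}
e^{t_d}<1.69<\theta_d<2\qquad(d\ge2).
\end{equation}
Near $t=0$ we have $\theta=2-t+O(t^2)$ and $r=1-t+O(t^2)$. With \eqref{eq:cycle}, this gives $\theta_d=2-\frac{\ln2}d+O(d^{-2})$. Finally, direct substitution shows that $a/(\theta-1)=e^t$ and
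\begin{equation}\label{eq:ids}
\int_0^1\max\Big\{1,\frac a{\theta-y}\Big\}\,dy=r+at=a,
\qquad
\theta\,(e^t-t)=e^t+r(1-t).
\end{equation}
The first identity is used in the upper bound and the second in the lower bound.

\section{Structure of Equilibria}\label{sec:structure}

We begin with a sufficient condition for equilibrium.

\begin{lem}\label{lem:suff}
If $[n]$ is tight at $\mathbf p$ and no queue can increase $\alpha([n])$ by deviating, then $\mathbf p$ is a Nash equilibrium.
\end{lem}
\begin{proof}
Let $i$ deviate, and let $f'$ be the new minimum ratio. The set $[n]$ shows that $f'\le f$. If $f'=f$, then $[n]$ is still a minimizer. If $f'<f$, then every minimizer contains $i$, because the ratios of the other sets have not changed. In both cases the new service ratio of $i$ is $f'\le f$.
\end{proof}

For the rest of this section, fix a Nash equilibrium with $f<1$. Define the \textbf{residual capacity} of server $j$ and the \textbf{outside option} of queue $i\in S_1$ by
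\[
\pi_j=R_j(S_1),\qquad \nu_i=\max_{j\in N(i)}\pi_j.
\]
Fix a maximal chain $\emptyset=C_0\subsetneq C_1\subsetneq\dots\subsetneq C_q=S_1$ of tight sets. We call the differences $C_h\setminus C_{h-1}$ \emph{blocks}.

\begin{lem}\label{lem:option}
If $i\in C_h\setminus C_{h-1}$ and $p_{ij}>0$, then $R_j(C_h\setminus\{i\})\ge\nu_i$.
\end{lem}
\begin{proof}
Let $D$ be the smallest tight set containing $i$. We first show that $R_j(D\setminus\{i\})\ge\nu_i$. Suppose not, and take $j'\in N(i)$ with $\pi_{j'}=\nu_i$. Every tight $S\ni i$ satisfies $D\subseteq S\subseteq S_1$, so
\[
R_j(S\setminus\{i\})\le R_j(D\setminus\{i\})<\pi_{j'}\le R_{j'}(S\setminus\{i\}).
\]
By \eqref{eq:marg}, moving probability from $j$ to $j'$ strictly increases $\alpha(S)$ for all these sets. If $i$ moves a small enough amount, every set containing $i$ then has ratio above $f$, and the other ratios are unchanged. By Theorem~\ref{thm:GT}, the new service ratio of $i$ exceeds $f$. Since $f<1$, its cost falls, a contradiction.

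Now let $B=C_h\setminus C_{h-1}$. We have $D\subseteq C_h$, and maximality of the chain gives $D\cup C_{h-1}=C_h$. So $B\subseteq D$, and $D\setminus B=D\cap C_{h-1}$ is tight. Both $\alpha(D)-\alpha(D\setminus B)$ and $\alpha(C_h)-\alpha(C_{h-1})$ equal $f\lambda(B)$. Subtracting one from the other,
\[
0=\sum_{j'}\big(R_{j'}(D\setminus B)-R_{j'}(C_{h-1})\big)\Big(1-\prod_{i'\in B}(1-p_{i'j'})\Big).
\]
Every term is nonnegative, and the second factor is positive for $j'=j$. Thus $R_j(C_{h-1})=R_j(D\setminus B)$. Multiplying by $\prod_{i'\in B\setminus\{i\}}(1-p_{i'j})$ gives $R_j(C_h\setminus\{i\})=R_j(D\setminus\{i\})\ge\nu_i$.
\end{proof}

This lets us replace the changing priorities among the queues of $S_1$ by one fixed order.

\begin{proposition}\label{prop:order}
For any weights $\omega_i\ge0$, there is an order $\prec$ on $S_1$ such that the numbers $s_{ij}=R_j(\{i':i'\prec i\})$ satisfy
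\begin{enumerate}
\item[(a)] $s_{ij}\ge\nu_i$ whenever $p_{ij}>0$, and
\item[(b)] $f\sum_{i\in S_1}\omega_i\lambda_i\ge\sum_{i\in S_1}\omega_i\sum_jp_{ij}s_{ij}$.
\end{enumerate}
\end{proposition}
\begin{proof}
List the blocks in the order of the chain, and sort each block by nondecreasing weight. Part (a) follows from Lemma~\ref{lem:option}. If $E$ is a final segment of the $h$th block, then
\[
f\lambda(E)=\alpha(C_h)-f\lambda(C_h\setminus E)\ge\alpha(C_h)-\alpha(C_h\setminus E)=\sum_{i\in E}\sum_jp_{ij}s_{ij}.
\]
Apply this to the members of the block with weight above $y$. Integrating over $y\ge0$ and summing over blocks gives (b).
\end{proof}

\section{Price of Anarchy}\label{sec:poa}

We first construct the bad instances, and then show that no system is worse.

\begin{proposition}\label{prop:lower}
For every $d\ge1$, $\varphi\in(0,1)$ and $\epsilon>0$, there is a system with at most $d$ distinct sets $N(i)$ and slack at least $\varphi\theta_d-\epsilon$ that has a Nash equilibrium in which every queue has cost $1-\varphi$.
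\end{proposition}
\begin{proof}
Let $M$ be a large integer. Asymptotic notation refers to $M\to\infty$.

For $d=1$ we use the example of \cite{GT21}. Let $M$ queues with arrival rate $1-(1-1/M)^M$ randomize uniformly over $M$ servers of rate $\varphi$. Then $[n]$ is tight with $f=\varphi$, Lemma~\ref{lem:suff} applies, and the slack tends to $\varphi\theta_1$.

Now let $d\ge2$, $t=t_d$, $\theta=\theta_d$ and $r=r(t_d)$.

\emph{The system.} Set $q_0=1$ and $q_k=M^k-\lceil tM^k\rceil$ for $1\le k<d$, and let $v_k=r^{-k}/q_k$. For $0\le k<d$, \emph{pool} $k$ consists of $q_k$ public servers of rate $v_k$, which all queues may use. For $1\le k\le d$, \emph{class} $k$ consists of $M^k$ queues. Each class $k<d$ also has $M^k$ private servers of rate $e^tv_k$, which only that class may use. All rates are at most $1$ for large $M$.

\emph{The profile.} In class $k<d$, there are $q_k$ \emph{settled} queues, each of which always sends to its own server in pool $k$. The other $\lceil tM^k\rceil$ queues are \emph{mixing}: they randomize uniformly over the private servers of the class. All queues of class $d$ send to the single server in pool $0$.

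Group together the queues with the same strategy, and put $y_i=\alpha(B)/|B|$ for $i$ in group $B$. Different groups use disjoint servers, and within a group $\alpha$ is a concave function of cardinality. Hence $\alpha(S)\ge y(S)$ for all $S$, with equality for $[n]$. Explicitly,
\[
y_i=\begin{cases}
v_k&\text{for settled queues of class }k,\\
(1+o(1))\,v_k\,(e^t-1)/t&\text{for mixing queues of class }k,\\
M^{-d}&\text{for class }d.
\end{cases}
\]
Set $\lambda_i=y_i/\varphi$, which is below $1$ for large $M$. Then $[n]$ is tight, $f=\varphi$, and all costs equal $1-\varphi$.

\emph{Equilibrium.} By \eqref{eq:marg} and Lemma~\ref{lem:suff}, it suffices that each queue $i$ uses only servers maximizing $R_j([n]\setminus\{i\})$ over $N(i)$. This quantity is zero at every public server unless $i$ is its only occupant. That proves the claim for class $d$ and, by symmetry of the private servers, for mixing queues. For a settled queue of class $k$, the quantity is $v_k$ at its own server and $e^tv_k(1-M^{-k})^{\lceil tM^k\rceil}\le v_k$ at a private one.

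\emph{Slack.} The scheduler gives pool $k-1$, of total capacity $r^{1-k}$, to class $k$. Class $d$ shares each server of its pool equally. By \eqref{eq:cycle}, each member is served at rate $r^{1-d}M^{-d}=\theta y_i$.

In class $k<d$, let $\xi_i=\theta-e^t$ for settled queues and $\xi_i=\theta(e^t-1)/t-e^t$ for mixing queues. These numbers are positive by \eqref{eq:range}. By \eqref{eq:ids}, their sum over the class is
\[
\Xi=(1+o(1))\,M^k\big(\theta(e^t-t)-e^t\big)=(1+o(1))\,rq_k.
\]
Give queue $i$ the fraction $\xi_i/\Xi$ of each server in pool $k-1$. This takes $q_{k-1}\xi_i/\Xi=O(1/M)$ of its time and provides service $r^{1-k}\xi_i/\Xi=(1+o(1))\xi_iv_k$. For the remaining time, give it a private server of its own. Its total service is $(1+o(1))(\xi_i+e^t)v_k=(1+o(1))\theta y_i$. So the slack is at least $(1-o(1))\varphi\theta$.
\end{proof}

\begin{thm}[Main]\label{thm:main}
In a system of depth at most $d$ and slack $\gamma$, every Nash equilibrium $\mathbf p$ satisfies
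\[
\max_ic_i(\mathbf p)\le\Big(1-\frac\gamma{\theta_d}\Big)^+.
\]
\end{thm}

Proposition~\ref{prop:lower} shows that this bound is best possible for all $d$ and $\gamma$.

\begin{corollary}\label{cor:main}
The price of anarchy of systems of depth at most $d$ is exactly $\theta_d$. The same holds for systems with at most $d$ distinct sets $N(i)$. Over all bipartite graphs, the price of anarchy is exactly $2$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} gives stability when $\gamma\ge\theta_d$. For the lower bound, let $\varphi\to1$ and $\epsilon\to0$ in Proposition~\ref{prop:lower}. The last claim holds because $\theta_d$ increases to $2$.
\end{proof}

To prove Theorem~\ref{thm:main}, we build a dual solution for the scheduler's matching problem. A queue with outside option $v_k$ is assigned a price $w_k$ per unit of service and a price $u_k$ per unit of time. The next definition states what these prices must satisfy.

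\begin{defn}
Fix $\theta>1$ and $v_1>\dots>v_d\ge0$. Consider pairs $(w_k,u_k)$ with
\begin{equation}\label{eq:box}
1/\theta\le w_k\le1,\qquad 0\le u_k\le\theta w_kv_k.
\end{equation}
For $y\in[0,1)$, define the nondecreasing functions
\[
\sigma_k(y)=\frac{u_k}{\theta w_k-y},\qquad
H_k(y)=\max\Big(\{v_k\}\cup\{\sigma_l(y):l\le k,\ \sigma_l(y)>v_l\}\Big).
\]
The pairs are \textbf{valid prices} if
\begin{equation}\label{eq:valid}
\int_0^{w_l}H_k(y)\,dy\le u_l\qquad\text{for all }l\le k.
\end{equation}
\end{defn}

\begin{proposition}\label{prop:prices}
For $\theta=\theta_d$, valid prices exist for all $v_1>\dots>v_d\ge0$.
\end{proposition}

For $d=1$, take $w_1=1$ and $u_1=\theta v_1$. Then $H_1=\sigma_1$, and $\int_0^1\sigma_1=u_1\ln\frac\theta{\theta-1}=u_1$. The case $d\ge2$ is proved in Appendix~\ref{sec:app}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $f<1$, and we must show $f\ge\gamma/\theta_d$. Let $v_1>\dots>v_{d'}$ be the distinct outside options in $S_1$. Say that $i$ has \emph{tier} $k(i)$ if $\nu_i=v_{k(i)}$. For each $k$, pick a queue $i_k$ of tier $k$ and a server $j_k\in N(i_k)$ with $\pi_{j_k}=v_k$. For $l>k$ we have $\pi_{j_k}>\nu_{i_l}$, so $j_k\notin N(i_l)$. Hence $d'\le d$.

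Let $\theta=\theta_{d'}\le\theta_d$ and take valid prices from Proposition~\ref{prop:prices}. Apply Proposition~\ref{prop:order} with $\omega_i=w_{k(i)}$, and define
\[
z_j=\sum_{i\in S_1}p_{ij}\big(\theta w_{k(i)}s_{ij}-u_{k(i)}\big).
\]
Each term is nonnegative, by \eqref{eq:box} and Proposition~\ref{prop:order}(a). We claim that
\begin{equation}\label{eq:dual}
u_{k(i)}+z_j\ge w_{k(i)}\mu_j\qquad\text{for all }i\in S_1,\ j\in N(i).
\end{equation}

Fix a server $j$ accessible from $S_1$, and let $k$ be the largest tier of a queue that can access it. Then $\pi_j\le v_k$. Call $i\in S_1$ a \emph{user} if $p_{ij}s_{ij}>0$. The intervals $I_i=\big((1-p_{ij})s_{ij},\,s_{ij}\big]$ of the users partition $(\pi_j,\mu_j]$, and
\[
z_j\ge\sum_{\text{users }i}|I_i|\,g_i,\qquad\text{where }g_i=\theta w_{k(i)}-\frac{u_{k(i)}}{s_{ij}}\ge0.
\]
Let $y\in[0,1)$ and consider a user with $s_{ij}>H_k(y)$. Since $k(i)\le k$, either $\sigma_{k(i)}(y)\le v_{k(i)}$ or $\sigma_{k(i)}(y)\le H_k(y)$. In both cases $\sigma_{k(i)}(y)\le s_{ij}$, which means that $g_i\ge y$. The intervals of these users cover $(H_k(y),\mu_j]$, because $H_k(y)\ge v_k\ge\pi_j$. Therefore, for every $l\le k$,
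\[
z_j\ge\int_0^{w_l}\sum_{i:\,g_i\ge y}|I_i|\;dy\ge\int_0^{w_l}\big(\mu_j-H_k(y)\big)\,dy\ge w_l\mu_j-u_l,
\]
where the last step is \eqref{eq:valid}. This proves \eqref{eq:dual}.

Let $(x_{ij})$ be a fractional matching that attains the slack. With all sums over $i$ restricted to $S_1$,
\begin{align*}
\theta f\sum_iw_{k(i)}\lambda_i
&\ge\sum_iu_{k(i)}+\sum_jz_j&&\text{(Proposition~\ref{prop:order}(b))}\\
&\ge\sum_{i,j}x_{ij}\big(u_{k(i)}+z_j\big)&&\text{(row and column sums)}\\
&\ge\sum_iw_{k(i)}\sum_jx_{ij}\mu_j&&\text{(by \eqref{eq:dual})}\\
&\ge\gamma\sum_iw_{k(i)}\lambda_i.
\end{align*}
Thus $f\ge\gamma/\theta\ge\gamma/\theta_d$.
\end{proof}

\section{Selfish Improvement Dynamics}\label{sec:dyn}

Gaitonde and Tardos remark that queues may be taken to maximize $\rho_i$, which refines the cost $c_i=(1-\rho_i)^+$. Call a change of strategy by one queue a \textbf{$\delta$-improvement} if it raises that queue's service ratio by at least $\delta$.

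\begin{thm}\label{thm:dyn}
For every $\delta>0$, every sequence of $\delta$-improvements is finite. If a system has depth at most $d$ and slack $\gamma>\theta_d$, then for all sufficiently small $\delta$, every profile with no $\delta$-improvement is stable.
\end{thm}
\begin{proof}
For $\tau\ge0$, let $A_\tau=\{i:\rho_i\le\tau\}$ and $g_\tau=\alpha-\tau\lambda$. We first check that $A_\tau$ is the largest minimizer of $g_\tau$. By the definition of $f_k$ and submodularity, every set $S$ satisfies
\[
f_k\lambda(S\cap S_k)\le\alpha(S\cap U_k)-\alpha(S\cap U_{k-1}).
\]
Summing over $k$ gives $g_\tau(S)\ge\sum_{i\in S}(\rho_i-\tau)\lambda_i$. Equality holds for each $U_k$, and in particular for $A_\tau$. The right side is minimized by $A_\tau$, and is strictly larger whenever $S\not\subseteq A_\tau$. This proves the assertion.

Now let queue $i$ raise its ratio from $\rho_i$ to $\rho_i'\ge\rho_i+\delta$, and use primes for the new profile. If $\tau<\rho_i'$, then $i\notin A'_\tau$, so $g_\tau$ and $g'_\tau$ agree on subsets of $A'_\tau$. Hence $g_\tau(A_\tau\cap A'_\tau)\ge g_\tau(A'_\tau)$. Submodularity gives $g_\tau(A_\tau\cup A'_\tau)\le g_\tau(A_\tau)$, and so $A'_\tau\subseteq A_\tau$. The inclusion is strict for $\tau\in[\rho_i,\rho'_i)$, and this interval contains a multiple of $\delta$. Thus the sequence $(|A_0|,|A_\delta|,|A_{2\delta}|,\dots)$ decreases lexicographically. The ratios are bounded, so there are only finitely many such sequences. This proves the first claim.

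If the second claim fails, there are unstable profiles with no $\delta$-improvement for arbitrarily small $\delta$. By compactness and continuity, some limit profile has $\min_i\rho_i\le1$ and allows no queue to raise its ratio. Multiply all server rates by $\epsilon<\min_i\lambda_i$. In the new system this profile is a Nash equilibrium with costs $1-\epsilon\rho_i>0$, and the slack is $\epsilon\gamma$. Theorem~\ref{thm:main} gives $\rho_i\ge\gamma/\theta_d>1$ for all $i$, a contradiction.
\end{proof}

\section{Discussion}

The constant $\frac e{e-1}$ reflects the fact that, under complete access, all of the fastest-aging queues have the same outside option. Each further outside option raises the worst case, and the limit is $2$. Our extremal systems use widely separated server rates, and we have not determined the price of anarchy when the ratio between rates is bounded. Theorem~\ref{thm:dyn} addresses only part of the question in \cite{GT21} about natural learning rules. It assumes that queues move one at a time and can evaluate their long-run service, and it gives no polynomial bound on the number of moves.

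\appendix
\section{Proofs Deferred from Section~\ref{sec:poa}}\label{sec:app}

We prove Proposition~\ref{prop:prices} for $d\ge2$. Throughout, $\theta$, $a$ and $r$ are evaluated at $t_d$. Thus $\theta=a+r\ge1+r$, $\theta r^{d-1}=1$, and $1.69<\theta<2$.

We choose the prices one tier at a time. Since $H_{k-1}\ge\max\{v_{k-1},\sigma_{k-1}\}$, we have the pointwise implication
\begin{equation}\label{eq:dom}
\sigma_k\le\sigma_{k-1}\quad\Longrightarrow\quad H_k\le H_{k-1}.
\end{equation}
When \eqref{eq:dom} applies, the only new constraint in \eqref{eq:valid} is the one with $l=k$. If tier $k$ copies the pair of tier $k-1$, that constraint is inherited as well. We arrange \eqref{eq:dom} for all tiers but the last, which needs a separate argument.

\subsection{The First $d-1$ Tiers}

For $1\le k\le d-1$, let $B_k$ be the affine function with $B_k(1/\theta)=1/\theta$ and $B_k(r^{k-1})=r^k$. Its slope is
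\[
\kappa_k=\frac{\theta r^k-1}{\theta r^{k-1}-1}=r-\frac{1-r}{\theta r^{k-1}-1}.
\]
These formulas give
\begin{equation}\label{eq:kappa}
r>\kappa_1>\dots>\kappa_{d-1}=0,\qquad \frac r{\kappa_{k-1}}+\kappa_k=1+r\le\theta\quad(2\le k\le d-1).
\end{equation}
Put $b_k=\theta w_k-u_k/v_k$, so that $\sigma_k(y)>v_k$ exactly when $y>b_k$.

\begin{lem}\label{lem:first}
There are pairs $(w_k,u_k)$ for $k\le d-1$, with $u_k>0$, that satisfy \eqref{eq:box} and \eqref{eq:valid}, and for which
\[
1=w_1\ge\dots\ge w_{d-1},\qquad w_k\ge r^{k-1},\qquad b_k\ge B_k(w_k)\ge r^k.
\]
\end{lem}
\begin{proof}
The displayed conditions imply \eqref{eq:box}. Take $w_1=1$ and $u_1=av_1$. Then $b_1=r$, and \eqref{eq:valid} holds by \eqref{eq:ids}.

Write $\eta_k=\theta w_k-1>0$ and $Q_k=u_k/\eta_k$. For $y\in[0,1]$,
\begin{equation}\label{eq:pencil}
\sigma_k(y)=\frac{Q_k\eta_k}{\eta_k+1-y},
\end{equation}
which is nondecreasing in both $Q_k$ and $\eta_k$. Let $2\le k\le d-1$ and $y_0=r^{k-1}$. On $[y_0,w_{k-1}]$ define the continuous function
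\[
V(w)=\frac{Q_{k-1}(\theta w-1)}{\theta w-B_k(w)}.
\]
Choose the next pair as follows.
\begin{enumerate}
\item If $v_k\ge V(w_{k-1})$, copy the pair of tier $k-1$.
\item If $V(y_0)\le v_k<V(w_{k-1})$, choose $w_k$ with $V(w_k)=v_k$, and set $Q_k=Q_{k-1}$.
\item Otherwise $v_k<V(y_0)$. Set $w_k=y_0$ and $u_k=ay_0v_k$, which gives $Q_k<Q_{k-1}$.
\end{enumerate}
In each case $\sigma_k\le\sigma_{k-1}$ by \eqref{eq:pencil}. In Case 1 we have $b_k\ge B_k(w_k)$, and there is nothing more to prove. In Cases 2 and 3 we have $b_k=B_k(w_k)$, and it remains to show that $\int_0^{w_k}H_k\le u_k$.

All earlier tiers have $b_l\ge y_0$. Since $b_k\ge ry_0$ and $w_k\ge y_0$, for $y\le y_0$ we get
\[
\frac{H_k(y)}{v_k}=1+\frac{(y-b_k)^+}{\theta w_k-y}\le1+\frac{(y-ry_0)^+}{\theta y_0-y}=\max\Big\{1,\frac{ay_0}{\theta y_0-y}\Big\}.
\]
By \eqref{eq:ids}, $\int_0^{y_0}H_k\le ay_0v_k$. This completes Case 3.

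In Case 2, let $K=1/\kappa_{k-1}$, so that $rK>1$. We claim that $H_k(w_k)\le rKv_k$. Consider any $l\le k$ with $b_l<w_k$. Case 3 did not occur at any step $h$ with $l<h\le k$, since otherwise $w_k\le w_h=r^{h-1}\le r^l\le b_l$. So $Q_l=Q_k$. Moreover $\eta_l\le K\eta_k$. This is clear for $l=k$, and for $l<k$ it follows from
\[
\kappa_{k-1}\eta_l\le\kappa_l\eta_l=\theta B_l(w_l)-1\le\theta b_l-1<\eta_k.
\]
Now \eqref{eq:pencil} and $v_k=V(w_k)$ give
\[
\frac{\sigma_l(w_k)}{v_k}\le\Gamma(w_k),\qquad\text{where }\Gamma(w)=\frac{K\big(\theta w-B_k(w)\big)}{K(\theta w-1)+1-w}.
\]
On $[1/\theta,1]$, the function $\Gamma$ is a ratio of positive affine functions, so it is monotone. We have $1/\theta<y_0$ and
\[
\Gamma(1/\theta)=K,\qquad\Gamma(y_0)=\frac{Kay_0}{\theta y_0/r-y_0}=rK.
\]
So $\Gamma$ is decreasing and $\Gamma(w_k)\le rK$, which proves the claim. By \eqref{eq:kappa}, $rK\le\theta-\kappa_k$. Since $H_k$ is nondecreasing,
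\[
\int_0^{w_k}H_k\le v_k\big(ay_0+(\theta-\kappa_k)(w_k-y_0)\big)=v_k\big(\theta w_k-B_k(w_k)\big)=u_k.\qedhere
\]
\end{proof}

\subsection{The Last Tier}

We use the estimate
\begin{equation}\label{eq:log}
\ln\Big(1+\frac1P\Big)\le\frac1{P+0.426}\qquad(P\ge0.69).
\end{equation}
It holds at $P=0.69$, where the two sides are $0.8957\ldots$ and $0.8960\ldots$. It extends to larger $P$ because $1/\ln(1+1/P)$ has derivative at least $1$, by the standard inequality $\ln(1+1/P)\le1/\sqrt{P(P+1)}$.

\begin{lem}\label{lem:last}
For every $v_d\in[0,v_{d-1})$, the pairs of Lemma~\ref{lem:first} extend to valid prices.
\end{lem}
\begin{proof}
If $u_{d-1}\le\theta w_{d-1}v_d$, copy the pair of tier $d-1$. Assume from now on that $u_{d-1}>\theta w_{d-1}v_d$.

\medskip\noindent\textbf{Rescaling.}
All tiers $l<d$ have $b_l\ge1/\theta$. In particular $\bar v:=\sigma_{d-1}(1/\theta)\le v_{d-1}$. We use the variable $Y=\theta y$ and measure values in units of $\bar v$. Let $W=\theta w_{d-1}\in(1,\theta]$, and put
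\[
A=\theta W-1=\theta u_{d-1}/\bar v,\qquad A_0=\theta^2-1.
\]
For $Y\in[1,\theta]$ define the nondecreasing function
\[
F(Y)=\frac1{\bar v}\max\Big(\{\sigma_{d-1}(Y/\theta)\}\cup\{\sigma_l(Y/\theta):l<d,\ b_l<Y/\theta\}\Big).
\]
Its first entry gives
\begin{equation}\label{eq:Flow}
F(Y)\ge\frac{\theta W-1}{\theta W-Y}\ge\frac{A_0}{\theta^2-Y}.
\end{equation}
The function $H_{d-1}(Y/\theta)/\bar v$ is at least $1$ on $[0,1]$ and at least $F$ on $[1,\theta)$. So \eqref{eq:valid} yields
\begin{equation}\label{eq:Farea}
1+\int_1^{\theta w_l}F\le\frac{\theta u_l}{\bar v}\quad(l<d),\qquad\text{and in particular}\quad\int_1^WF\le\theta W-2.
\end{equation}

We look for a pair $w_d=(1+\delta)/\theta$, $u_d=\theta w_dv_d$ with $0\le\delta\le W-1$. Any such pair satisfies \eqref{eq:box}. Put
\[
Z=\frac{\theta u_d}{\bar v},\qquad P=\theta(1+\delta)-1,\qquad L=\ln\Big(1+\frac1P\Big),\qquad G(Y)=\frac{\sigma_d(Y/\theta)}{\bar v}=\frac Z{P+1-Y}.
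\]
Then $P>0.69$, $L<1$ and $\int_0^1G=ZL$. Since $\sigma_d\ge v_d$, the function $H_d(Y/\theta)/\bar v$ equals $G$ on $[0,1]$ and is at most $\max\{G,F\}$ on $[1,\theta)$. It therefore suffices to ensure the following:
\begin{enumerate}
\item[(i)] $ZL+\int_1^{1+\delta}F\le Z$;
\item[(ii)] $G\le F$ on $[1,1+\delta]$;
\item[(iii)] $ZL+\int_{1+\delta}^\theta(G-F)^+\le1$.
\end{enumerate}
Indeed, (i) and (ii) give \eqref{eq:valid} for $l=k=d$. Conditions (ii) and (iii), with \eqref{eq:Farea}, give it for $l<k=d$.

\medskip\noindent\textbf{Choice of $\delta$.}
If $v_d=0$, take $\delta=0$. Then $Z=0$ and all three conditions hold. So let $v_d>0$.

Suppose (i) holds at $\delta=W-1$, and take this value. Then $P=A$, and $Z<A$ by our first assumption. By \eqref{eq:Flow}, $G\le F$ on all of $[1,\theta]$. Also $ZL\le A\ln(1+1/A)\le1$. So (ii) and (iii) hold.

Otherwise (i) fails at $\delta=W-1$ and holds strictly at $\delta=0$. By continuity, we can choose $\delta\in(0,W-1)$ with equality in (i). Let $s$ be the average of $F$ on $[1,1+\delta]$, and let $z=1/(1-L)$. Then $Z=z\delta s$. Since $F$ is nondecreasing, \eqref{eq:Farea} and $W\le\theta<2$ give
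\begin{equation}\label{eq:s}
s\le\frac{\theta W-2}{W-1}=\theta-\frac{2-\theta}{W-1}\le\frac{A_0-1}{\theta-1}\le\theta.
\end{equation}

\medskip\noindent\textbf{Proof of (ii).}
The function $(\theta^2-Y)G(Y)$ is nondecreasing, because $P+1\le\theta^2$. By \eqref{eq:Flow}, it suffices to show
\[
G(1+\delta)=\frac{\delta s}{(1-L)(\theta-1)(1+\delta)}\le\frac{A_0}{A_0-\delta}.
\]
Write $\delta=(\theta-1)(1-\zeta)$, so that $\delta(A_0-\delta)=(\theta-1)^2(1+\delta-\zeta^2)$. By \eqref{eq:s}, it is enough that $(A_0-1)(1+\delta-\zeta^2)\le A_0(1+\delta)(1-L)$. After rearranging and multiplying by $\theta$, this reads
\begin{equation}\label{eq:goal}
(P+1)(A_0L-1)\le\theta(A_0-1)\zeta^2.
\end{equation}
Let $x=A_0-P=\theta(\theta-1)\zeta$. The right side of \eqref{eq:goal} is at least $x^2$, because
\[
A_0-1-\theta(\theta-1)^2=(2-\theta)(\theta^2-\theta-1)\ge0.
\]
By \eqref{eq:log}, the left side of \eqref{eq:goal} is at most
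\[
\frac{P+1}{P+0.426}\,(x-0.426)\le1.52\,(x-0.426)^+\le4\cdot0.426\,(x-0.426)^+\le x^2.
\]
This proves (ii).

\medskip\noindent\textbf{Proof of (iii).}
On $[1+\delta,\theta]$ we have $F\ge s$. The function $G$ is increasing, with $G(\theta)=zs/\theta$. Integrating $G-s$ over all $Y\le\theta$ where it is positive gives
\[
\int_{1+\delta}^\theta(G-F)^+\le\delta s\,\psi,\qquad\text{where }
\psi=\begin{cases}0&\text{if }z\le\theta,\\ z\ln(z/\theta)-z+\theta&\text{if }z>\theta.\end{cases}
\]
Let $h=z-1=L/(1-L)$, so that $ZL=\delta sh$. By \eqref{eq:log}, $P\le1/h+0.574$. With \eqref{eq:s}, this gives
\[
0<\delta s\le\theta\delta=P-(\theta-1)\le\frac1h-0.116.
\]
So the left side of (iii) is at most $(1/h-0.116)(h+\psi)$. This is at most $1$ provided that
\[
\psi\,\Big(\frac1{0.116}-h\Big)\le h^2,
\]
which is clear if $\psi=0$. Otherwise $0.69<h<1/0.116<8.63$, and Taylor's theorem gives
\[
\psi\le\frac{(z-\theta)^2}{2\theta}\le\frac{(h-0.69)^2}{3.38}.
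\]
The required inequality then follows from
\[
3.38h^2-(h-0.69)^2(8.63-h)=(h-3.08)^2(h-0.47)+0.0039h+0.349865>0.
\]
This proves (iii).
\end{proof}

Lemmas~\ref{lem:first} and~\ref{lem:last} together prove Proposition~\ref{prop:prices}.

\end{document}
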